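\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbb R}\def\EE{\mathbb E}\def\Q{\mathbb Q}\def\E{\mathbf E}\def\II{\mathbb I}
\def\<{\langle}\def\>{\rangle}\def\nn{\nabla}\def\pp{\partial}\def\vv{\varepsilon}
\def\d{\mathrm d}\def\e{\mathrm e}
\DeclareMathOperator{\osc}{osc}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dv}{div}

\title{\bf Derivative of Reflecting Diffusion Flows and Second Fundamental Form on Arbitrary Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D\subset\R^d$ be a convex domain, with no assumption on its boundary, and let $Z$ be a $C^1$ vector field. The reflecting diffusion generated by $\Delta+Z$ is almost surely differentiable in its starting point. We identify the derivative as a limit of products of tangential projections and exponentials of a matrix-valued additive functional. The Revuz measure of this functional is the distributional second fundamental form of $\pp D$, restricted to the points where the normal is Dini continuous. The derivative was previously known for smooth domains and for polyhedra. The proof combines short-time estimates with an exact Reilly--Grisvard identity, which we establish on every bounded convex domain.
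\end{abstract}

\section{Introduction}

Let $D\subset\R^d$, $d\ge2$, be open and convex with $0\in D$, and let $Z\in C^1(\R^d;\R^d)$. Until Section 4 we take $D$ bounded. Consider the Skorokhod equation
\begin{equation}\label{SDE}
\d X_t^x=\sqrt2\,\d W_t+Z(X_t^x)\,\d t+N(X_t^x)\,\d l_t^x,\qquad X_0^x=x,
\end{equation}
where $W$ is a Brownian motion, $N$ is an inward unit normal and $l^x$ is the boundary local time. By Tanaka's theorem \cite{T}, it has a unique solution for every continuous driving path, and
\begin{equation}\label{Lip}
|X_t^x-X_t^y|\le\e^{Ct}|x-y|.
\end{equation}
The problem addressed here is to compute the derivative of $x\mapsto X_t^x$.

The answer is known for two kinds of boundary. For smooth boundaries it was found by Burdzy \cite{B}, and with a drift by Andres \cite{A2}. The derivative is projected onto the tangent space at the boundary, and is damped by the second fundamental form integrated against $l^x$. This multiplicative functional goes back to \cite{Ai,IW}; see also \cite{H,AL}. For flat faces there is no damping. This case was treated by Deuschel and Zambotti \cite{DZ}, Andres \cite{A1}, Pilipenko \cite{P}, and Lipshutz and Ramanan \cite{LR}. To our knowledge, the case of a general convex domain has remained open. There the edges may be dense and the curvature may be a singular measure, so the integral against $l^x$ has no meaning. One first has to decide which part of the curvature acts on the flow.

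Let $\varrho(x)=\inf\{r>0:x\in rD\}$ be the gauge of $D$. It is convex and homogeneous of degree one. Hence there is a finite measure $K$ on $\pp D$, with values in the nonnegative symmetric matrices, such that its distributional Hessian satisfies
\begin{equation}\label{K}
\int f\,\d(\nn^2\varrho)=\int_{\pp D}\int_0^\infty f(rz)\,r^{d-2}\,\d r\,K(\d z),\qquad f\in C_c(\R^d).
\end{equation}
For $z\in\pp D$, let $\theta(z,r)$ be the diameter of the set of all inward unit normals at points of $\pp D\cap B(z,r)$. The set of \emph{Dini points} is
$$\Sigma=\Big\{z\in\pp D:\int_0^1\theta(z,r)\,\frac{\d r}r<\infty\Big\}.$$
On $\Sigma$ the normal $N$ is unique and continuous. We put $\Pi=I-N\otimes N$ and define the second fundamental form of $\pp D$ as the matrix measure
$$\II(\d z)=1_\Sigma(z)\,\Pi(z)K(\d z)\Pi(z).$$

By Lemma \ref{L1} below, $\pp D\setminus\Sigma$ is polar and $\kappa:=\tr\II$ charges no polar set. So, for $Z=0$, the measure $\kappa$ is the Revuz measure of a unique positive continuous additive functional $a$ of $X$. We use the normalization in which the surface measure $\sigma$ corresponds to $l$. Set
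$$A_t=\int_0^t\frac{\d\II}{\d\kappa}(X_s)\,\d a_s .$$
This is defined for every starting point in $D$, because $a$ is constant while $X$ stays in $D$ and $X_t$ has a density. By Girsanov's theorem, the same functional of the path is defined for any $Z$.

Fix $x\in D$ and write $X=X^x$. For $h>0$ and $k\ge0$, let $\beta_k$ be the last time in $[kh,(k+1)h]$ at which $X$ is on $\pp D$, and let $\Pi_k=\Pi(X_{\beta_k})$. If there is no such time, let $\Pi_k=I$. Define $J_0^h=I$ and
\begin{equation}\label{prod}
Q_k=\Pi_k\,\e^{-(A_{(k+1)h}-A_{kh})},\qquad J_{k+1}^h=Q_k\big(I+h\nn Z(X_{kh})\big)J_k^h ,
\end{equation}
where $\nn Z$ is the Jacobian matrix. A star will denote the transpose. The main result reads as follows.

\begin{thm}\label{T1}
Let $D$ be a bounded convex domain and $x\in D$.
\begin{enumerate}
\item[$(1)$] Almost surely, for every $t$ with $X_t\in D$, the map $y\mapsto X_t^y$ has a Fr\'echet derivative $J_t$ at $x$.
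\item[$(2)$] For all $T>0$ and $p\in[1,\infty)$,
$$\lim_{h\downarrow0}\EE\max_{kh\le T}\|J_k^h-J_{kh}\|^p=0.$$
\item[$(3)$] For $f\in C^1(\R^d)$ and $t>0$, the function $P_tf(x)=\EE f(X_t^x)$ satisfies
$$\nn P_tf(x)=\EE\big[J_t^*\nn f(X_t)\big]=\frac1{\sqrt2\,t}\,\EE\Big[f(X_t)\int_0^tJ_s^*\,\d W_s\Big].$$
\end{enumerate}
\end{thm}

The substance is (2). Its geometric input is the next identity. Let $\mathcal T$ be the space of fields $\omega\in H^1(D;\R^d)$ with $\<\omega,N\>=0$ $\sigma$-a.e.\ on $\pp D$. Using quasi-continuous versions, write $\II(\eta,\omega)=\int\<\II(\d z)\eta(z),\omega(z)\>$.

\begin{thm}\label{T2}
Let $D$ be a bounded convex domain. For all $\eta,\omega\in\mathcal T$,
$$\mathcal B(\eta,\omega):=\int_D\Big(\dv\eta\,\dv\omega-\sum_{i,j}\pp_i\eta_j\,\pp_j\omega_i\Big)\d x=\II(\eta,\omega).$$
\end{thm}

\paragraph{Remark 1.1.}
(1) If $\pp D$ is $C^2$, then $\d A_t$ is the shape operator times $\d l_t$. If $D$ is a polytope, then $A=0$. These are the two known cases. The works cited above also allow smooth nonconvex domains, or oblique reflection and variable diffusion coefficients in polyhedra. Those situations are not considered here.

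(2) The curvature defined $\sigma$-a.e.\ does not determine $A$. Let $d=2$ and let $\pp D$ contain the graph of a convex function $\varphi$. If $\varphi'$ is the Cantor function, the curvature of the arc vanishes a.e. All its interior points are Dini points, however, so $\II$ is a nonzero singular measure on it. In the other direction, let $\varphi''$ be an atomless measure of full support carried by a set of logarithmic capacity zero. Then the arc is $C^1$ and strictly convex, and it contributes nothing to $A$.

(3) Theorem \ref{T2} is classical for smooth boundaries \cite[Section 3.1]{G}. For polyhedra see \cite{CD}, and for piecewise smooth planar domains see \cite[Lemma 3.2]{PM}. That the defect in Bochner's inequality is a measure which ignores polar sets is known in great generality from Savar\'e \cite{Sa} and Gigli \cite{Gi}. Scalar additive functionals were used to encode curvature bounds by Sturm \cite{St}. Theorem \ref{T2} identifies the full tensor for a convex domain.

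\medskip
Section 2 contains the proof of Theorem \ref{T2}. In Section 3 we test both $J$ and $J^h$ against gradients of Neumann eigenfunctions, show that they solve the same linear equations in the limit, and deduce Theorem \ref{T1}. Section 4 removes the boundedness of $D$.

\section{Proof of Theorem \ref{T2}}

We start with some standard facts; see \cite{AH,FOT}. The terms ``polar'' and ``quasi-everywhere'' (q.e.) refer to the regular Dirichlet form $(\int_D|\nn f|^2,H^1(D))$ on $\bar D$. Since $D$ is an extension domain, they agree with the Newtonian notions, or the logarithmic ones if $d=2$. The measure $\sigma$ charges no polar set.

Every $f\in H^1(D)$ is taken in its quasi-continuous version, whose restriction to $\pp D$ is the trace. An a.e.\ inequality between such versions holds q.e., and a sequence converging in $H^1$ has a subsequence converging q.e. Moreover,
\begin{equation}\label{Leb}
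\lim_{r\to0}r^{1-d}\int_{\pp D\cap B(z,r)}|f-f(z)|\,\d\sigma=0\qquad\text{for q.e. }z\in\pp D.
\end{equation}
Indeed, extend $f$ to $\R^d$. Quasi-every $z$ is a Lebesgue point of $f$ and satisfies $r^{2-d}\int_{B(z,r)}|\nn f|^2\to0$, so \eqref{Leb} follows from the scaled trace inequality. The trace space is $H^{1/2}(\pp D)$, with squared seminorm $\iint|f(y)-f(y')|^2|y-y'|^{-d}\,\d\sigma\,\d\sigma$.

Let $\mu=\tr K$ and $R=2\operatorname{diam}D$, and put
$$m(x,r)=r^{2-d}\mu(B(x,r)),\qquad U(x)=\int_0^Rm(x,r)\,\frac{\d r}r .$$
For $k\ge1$ let
$$F_k=\{x\in\bar D:U(x)\le k\},\qquad\chi_k=(2-U/k)^+\wedge1 .$$
Thus $\chi_k=1$ on $F_k$ and $\chi_k=0$ on $\bar D\setminus F_{2k}$. Finally, let $\nu_\vv=\nn\varrho*\psi_\vv$, where $\psi_\vv$ is a standard radial mollifier.

\begin{lem}\label{L1}
\begin{enumerate}
\item[$(1)$] $\Sigma=\pp D\cap\{U<\infty\}$. The set $\pp D\setminus\Sigma$ is polar, and $1_\Sigma\mu$ charges no polar set. The sets $F_k$ are closed, and $\chi_k\to1$ in $H^1(D)$.
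\item[$(2)$] For each $k$, the family $\chi_k\nu_\vv$ is bounded in $H^{1/2}(\pp D)$ as $\vv\to0$. Also $\chi_k\nn\varrho$ and $\chi_k\Pi$ belong to $H^{1/2}(\pp D)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $z\in\pp D$, let $\delta(z,r)$ be the diameter of the set of subgradients of $\varrho$ on $B(z,r)$. Then
$$C^{-1}r^{1-d}\Delta\varrho\big(B(z,r/2)\big)\le\delta(z,r)\le Cr^{1-d}\Delta\varrho\big(B(z,2r)\big).$$
For the left inequality, test $\dv(\nn\varrho-p)$ with a cutoff function, where $p$ is a subgradient at $z$. For the right one, note that $|\nn^2\varrho|\le C\Delta\varrho$. Two applications of the Poincar\'e inequality then give an affine function $\ell$ with $\int_{B(z,2r)}|\varrho-\ell|\le Cr^2\Delta\varrho(B(z,2r))$. The Lipschitz constant of the convex function $\varrho-\ell$ on $B(z,r)$ is at most $Cr^{-d-1}$ times this integral.

By \eqref{K} it follows that, for small $r$,
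\begin{equation}\label{dm}
\delta(z,r)\le Cm(z,Cr),\qquad m(z,r)\le C\delta(z,Cr).
\end{equation}
The subgradients of $\varrho$ on the ray through $y\in\pp D$ are the vectors $n/\<n,y\>$, with $n$ an inward unit normal at $y$. Hence $\theta(z,r)\le C\delta(z,r)\le C(\theta(z,Cr)+r)$, and the formula for $\Sigma$ follows.

Near $\bar D$, the function $U$ is a positive multiple of the Newtonian or logarithmic potential of $\mu$, plus a constant. By classical potential theory \cite{La}, it is lower semicontinuous and quasi-continuous, the set $\{U=\infty\}$ is polar, and $1_{\{U<\infty\}}\mu$ charges no polar set. Also $U\wedge k\in H^1(D)$, with the standard truncation bound $\int_D|\nn(U\wedge k)|^2\le Ck$. Therefore $\int_D|\nn\chi_k|^2\le C/k$.

(2) For $y,y'\in\pp D$ and $r=|y-y'|$,
$$|\nu_\vv(y)-\nu_\vv(y')|\le C\big(1\wedge\tfrac r\vv\big)\,\delta\big(y,2(r\vee\vv)\big).$$
Summing over dyadic annuli and using \eqref{dm}, we obtain, uniformly for small $\vv$,
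\begin{equation}\label{Gag}
\int_{\pp D}\frac{|\nu_\vv(y)-\nu_\vv(y')|^2}{|y-y'|^d}\,\sigma(\d y')\le C+C\int_0^{R/3}m(y,r)^2\,\frac{\d r}{r^2}.
\end{equation}
The same bound holds with $\nn\varrho$ or $\Pi$ in place of $\nu_\vv$.

Let $F=F_{2k}\cap\pp D$, which we may assume nonempty. For $z\in\pp D$, let $z'$ be a nearest point of $F$. If $y\in F$ and $|y-z|<r$, then $B(y,r)\subset B(z',3r)$. Writing one factor $m(y,r)$ as an integral against $\mu$, we get
\begin{align*}
\int_F\int_0^{R/3}m(y,r)^2\,\frac{\d r}{r^2}\,\sigma(\d y)
&\le C\int\!\!\int_0^{R/3}\frac{\sigma(B(z,r))}{r^d}\,m(z',3r)\,\d r\,\mu(\d z)\\
&\le C\int U(z')\,\mu(\d z)\le Ck\,\mu(\pp D).
\end{align*}
Now $|(\chi_k\nu_\vv)(y)-(\chi_k\nu_\vv)(y')|\le1_F(y)|\nu_\vv(y)-\nu_\vv(y')|+C|\chi_k(y)-\chi_k(y')|$, and $\chi_k\in H^{1/2}(\pp D)$. With \eqref{Gag}, this proves (2).
\end{proof}

By \eqref{Leb} and the continuity of the normal at Dini points, every $\omega\in\mathcal T$ satisfies
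\begin{equation}\label{tan}
\<\omega,N\>=0\qquad\text{q.e.\ on }\pp D .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
In steps (a) and (b), $\eta\in\mathcal T$ is bounded and vanishes outside some $F_k$. Let $\gamma(\d y)=-\<y,N(y)\>\sigma(\d y)$. Then $\nn\varrho\,\d\gamma=-N\,\d\sigma$, and Lebesgue measure is $r^{d-1}\d r\,\gamma(\d y)$ in the coordinates $x=ry$.

{\bf (a)} For a smooth field $\omega$, not necessarily tangent, the integrand of $\mathcal B(\eta,\omega)$ is the divergence of $\eta\dv\omega-\nn_\eta\omega$. Hence
\begin{equation}\label{bd}
\mathcal B(\eta,\omega)=-\int_{\pp D}\<\nn\varrho,\nn_\eta\omega\>\,\d\gamma .
\end{equation}
Define $\Lambda(f)=-\mathcal B(\eta,f\,\mathrm{id})$ for $f\in H^1(D)$, where $\mathrm{id}(x)=x$. On $\pp D$ we have $\<\nn\varrho,\mathrm{id}\>=1$ and $\<\nn\varrho,\eta\>=0$. So \eqref{bd} gives $\Lambda(f)=\int\nn_\eta f\,\d\gamma$ for smooth $f$. In particular $\Lambda$ vanishes on $H_0^1(D)$, and it defines a bounded functional on $H^{1/2}(\pp D)$.

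For smooth $f$ we also have $\Lambda(f)=\Lambda(\chi_kf)$. Indeed, $\nn\eta=0$ a.e.\ outside $F_k$, while the gradient of $(1-\chi_k)f\,\mathrm{id}$ vanishes a.e.\ on $F_k$. Taking $f=\<\nu_\vv,\omega\>$ yields
\begin{equation}\label{eps}
\Lambda\big(\<\chi_k\nu_\vv,\omega\>\big)=\int\big\<(\nn^2\varrho*\psi_\vv)\eta,\omega\big\>\,\d\gamma+\int\<\nu_\vv,\nn_\eta\omega\>\,\d\gamma .
\end{equation}

{\bf (b)} Let $\vv\to0$. Then $\nu_\vv\to\nn\varrho$ boundedly on $\Sigma$. The last term of \eqref{eps} therefore tends to $-\mathcal B(\eta,\omega)$. By Lemma \ref{L1}(2), $\chi_k\nu_\vv\to\chi_k\nn\varrho$ weakly in $H^{1/2}(\pp D)$, which gives the limit of the left side.

For the remaining term, \eqref{K} gives $(\nn^2\varrho*\psi_\vv)(y)=\int q_\vv(z,y)K(\d z)$, where
$$q_\vv(z,y)=\int_0^\infty\psi_\vv(y-rz)r^{d-2}\,\d r\le C\vv^{1-d}1_{\{|y-z|\le C\vv\}},\qquad y,z\in\pp D .$$
The substitution $r\mapsto1/r$ shows that
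$$\int q_\vv(z,y)\,\gamma(\d y)=\int_{\R^d}\psi_\vv\Big(\frac{x-z}{\varrho(x)}\Big)\varrho(x)^{1-2d}\,\d x\longrightarrow1 .$$
So the averages $\int q_\vv(z,y)(\eta\otimes\omega)(y)\,\gamma(\d y)$ are uniformly bounded. If $z\notin F_k$, they vanish for small $\vv$, because $F_k$ is closed. By \eqref{Leb} they tend to $(\eta\otimes\omega)(z)$ q.e., and hence $\mu$-a.e.\ on $F_k$. We arrive at
\begin{equation}\label{lim}
\mathcal B(\eta,\omega)=\int_\Sigma\<K(\d z)\eta,\omega\>-\Lambda\big(\<\chi_k\nn\varrho,\omega\>\big).
\end{equation}

{\bf (c)} Let $\omega\in\mathcal T$ be bounded. Choose uniformly bounded smooth fields $\omega_j$ converging to $\omega$ in $H^1$ and q.e. Since $H^{1/2}\cap L^\infty$ is an algebra, the functions $\<\chi_k\nn\varrho,\omega_j\>$ are bounded in $H^{1/2}(\pp D)$. They tend to $0$ $\sigma$-a.e., and hence weakly. So \eqref{lim}, \eqref{tan} and Lemma \ref{L1}(1) give $\mathcal B(\eta,\omega)=\II(\eta,\omega)$.

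For any bounded $\eta\in\mathcal T$, apply this to $\chi_k\eta$, which tends to $\eta$ in $H^1$ and pointwise on $\Sigma$. For general $\omega\in\mathcal T$, the fields $(1\wedge n/|\omega|)\,\omega$ lie in $\mathcal T$ and tend to $\omega$ in $H^1$. Monotone convergence gives $\mathcal B(\omega,\omega)=\II(\omega,\omega)$, and polarization completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We first recall what is needed about reflecting Brownian motion. Put $M_t=\sqrt2\,W_t+\int_0^tZ(X_s)\,\d s$. On bounded time intervals the law of $(X,M)$ is equivalent to the law $\Q_x$ under which $M/\sqrt2$ is a Brownian motion. Under $\Q_x$, the process $X$ is the symmetric diffusion associated with the Dirichlet form of Section 2, it has transition densities, and $l$ has Revuz measure $\sigma$ \cite{BH1,BH2}. Let $P^0_t$ be its semigroup and $\vartheta_t$ the shift.

Let $\Q=\int_D\Q_x\,\d x$, a finite stationary measure, and write $\E$ for the $\Q$-integral. Almost surely $X$ avoids any given polar set and spends zero time on $\pp D$. For $f\in H^1(D)$, the path $f(X_t)$ is continuous under $\Q$, and under $\Q_z$ for q.e.\ $z$. We use three results from \cite[Chapter 5]{FOT}. Write $\osc f=\sup_{s,t\le h}|f(X_s)-f(X_t)|$. The Lyons--Zheng decomposition gives
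\begin{equation}\label{LZ}
\E(\osc f)^2\le Ch\|\nn f\|_2^2,\qquad\E\sup_{s\le h}|X_s-X_0|^4\le Ch^2 .
\end{equation}
Fukushima's decomposition gives
\begin{equation}\label{Fu}
\E\Big|f(X_h)-f(X_0)-\int_0^h\<\nn f(X_s),\d M_s\>\Big|^2=o(h).
\end{equation}
If $b$ is a positive continuous additive functional with finite Revuz measure $\nu$, then for bounded $w$ and $g$,
\begin{equation}\label{Rev}
\E\Big[w(X_0)\int_0^hg(X_s)\,\d b_s\Big]=h\int\bar w\,g\,\d\nu,\qquad\bar w:=\frac1h\int_0^hP_s^0w\,\d s .
\end{equation}

Let $(u_i)$ be an orthonormal basis of Neumann eigenfunctions, $-\Delta u_i=\lambda_iu_i$. On a convex domain they belong to $H^2(D)$ \cite[Theorem 3.2.1.3]{G} and are Lipschitz \cite{M}. So $\eta_i:=\nn u_i$ is a bounded element of $\mathcal T$. Define
$$\mathcal E(\eta,\omega)=\int_D\<\nn\eta,\nn\omega\>\,\d x+\II(\eta,\omega),\qquad\eta,\omega\in\mathcal T .$$
By Theorem \ref{T2} this is a closed form on $L^2(D;\R^d)$, whose form norm is equivalent to the $H^1$ norm. Write $(\cdot,\cdot)$ for the $L^2(D)$ product. Since $\nn\eta_i$ is symmetric, Theorem \ref{T2} also gives
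\begin{equation}\label{eig}
\mathcal E(\eta_i,\omega)=(\Delta u_i,\dv\omega)=\lambda_i(\eta_i,\omega),\qquad\omega\in\mathcal T .
\end{equation}

\begin{lem}\label{L2}
For q.e.\ $z\in\pp D$, the space $V(z)=\operatorname{span}\{\eta_i(z):i\ge1\}$ equals $N(z)^\perp$.
\end{lem}

\begin{proof}
Let $G_\alpha$ and $G_\alpha^0$ be $\alpha$ times the resolvents of $\mathcal E$ and of the Neumann Laplacian. We claim that $|G_\alpha\xi|\le G_\alpha^0|\xi|$. Let $\omega=G_\alpha\xi$, and test its equation with $f\omega/\sqrt{|\omega|^2+\vv}$, where $f\ge0$ is smooth. Dropping nonnegative terms and letting $\vv\to0$ gives
$$\alpha(f,|\omega|)+(\nn f,\nn|\omega|)\le\alpha(f,|\xi|).$$
This extends to all $f\ge0$ in $H^1(D)$. The choice $f=(|\omega|-G_\alpha^0|\xi|)^+$ proves the claim.

Let $v\in\R^d$. Expanding the function $\<v,\cdot\>$ in eigenfunctions gives $v=\sum c_i\eta_i$ in $L^2$. By \eqref{eig}, $G_\alpha v=\sum\frac{\alpha c_i}{\alpha+\lambda_i}\eta_i$ in $H^1$. So $G_\alpha v(z)\in V(z)$ q.e.

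By Lemma \ref{L1}(2) there is $\xi\in\mathcal T$ with trace $\chi_k\Pi v$. By \eqref{Leb}, $\xi=\Pi v$ q.e.\ on $F_k\cap\pp D$. As $\alpha\to\infty$, we have $G_\alpha\xi\to\xi$ and $G_\alpha^0|v-\xi|\to|v-\xi|$ in $H^1$, hence q.e.\ along a subsequence. Since $|G_\alpha v-G_\alpha\xi|\le G_\alpha^0|v-\xi|$ and $k$ is arbitrary,
$$\operatorname{dist}\big(\Pi(z)v,V(z)\big)\le|v-\Pi(z)v|\qquad\text{for q.e. }z\in\pp D .$$
Outside one polar set this holds for all rational $v$, and so for all $v$. Taking $v\perp N(z)$ shows $N(z)^\perp\subset V(z)$. The reverse inclusion is \eqref{tan}.
\end{proof}

Next we study one step of \eqref{prod}. Let $\mathcal H$ be the event that $X$ visits $\pp D$ during $[0,h]$. Write $\beta=\beta_0$ and $Q=Q_0=\Pi_0\e^{-A_h}$.

\begin{lem}\label{L3}
Let $f\in H^1(D)$ be bounded and let $b$ be $a$ or $l$. As $h\to0$, each of the following is $o(h)$:
\begin{gather*}
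\E\big[(\osc f)^21_{\mathcal H}\big],\qquad\E\big[b_h(b_h\wedge1)\big],\\
\E\int_0^h|f(X_h)-f(X_s)|\,\d a_s,\qquad\E\int_0^h|N(X_\beta)-N(X_s)|\,\d l_s .
\end{gather*}
\end{lem}

\begin{proof}
For Lipschitz $f$, the first assertion follows from the second bound in \eqref{LZ} and $\Q(\mathcal H)\to0$. The first bound in \eqref{LZ} extends it to $H^1(D)$ by density.

Let $\nu$ be the Revuz measure of $b$. Suppose that $Y_h\ge0$ are uniformly bounded functionals with $Y_h\to0$ $\Q_z$-a.s.\ for q.e.\ $z$. By the Markov property and \eqref{Rev},
$$\E\int_0^hY_h\circ\vartheta_s\,\d b_s=h\int\EE_{\Q_z}[Y_h]\,\nu(\d z)=o(h).$$
Take $Y_h$ to be, in turn, $b_h\wedge1$, $\sup_{t\le h}|f(X_t)-f(X_0)|$, and $\sup\{|N(X_t)-N(X_0)|:t\le h,\ X_t\in\Sigma\}$. This gives the other three assertions, since $b_h(b_h\wedge1)\le2\int_0^h((b_h-b_s)\wedge1)\,\d b_s$.
\end{proof}

For $w\in L^2(D;\R^d)$, define
$$S_hw(x)=\frac1h\Big(w(x)-\EE_{\Q_x}\big[Q^*w(X_h)\big]\Big),\qquad\mathcal E_h(w)=(S_hw,w).$$
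We cannot expect $S_h\eta_i\to\lambda_i\eta_i$ in $L^2$. We therefore correct $\eta_i$ by solving a resolvent equation, a device familiar from Kipnis and Varadhan \cite{KV}. By stationarity,
\begin{equation}\label{two}
\begin{split}
2h\,\mathcal E_h(w)&=\E|w(X_h)-Qw(X_0)|^2+\E\big(|w(X_0)|^2-|Qw(X_0)|^2\big)\\
&=\E|Q^*w(X_h)-w(X_0)|^2+\E\big(|w(X_h)|^2-|Q^*w(X_h)|^2\big).
\end{split}
\end{equation}
For $v\in\R^d$ we have $|v|^2-|Qv|^2\ge|(I-\e^{-A_h})v|^2+|(I-\Pi_0)\e^{-A_h}v|^2$. So the first line of \eqref{two} gives
\begin{equation}\label{coer}
\begin{split}
\E|(I-\Pi_0)\e^{-A_h}w(X_0)|^2&+\E|(I-\Pi_0)w(X_0)|^2\\
&+\E|w(X_h)-w(X_0)|^2\le Ch\,\mathcal E_h(w).
\end{split}
\end{equation}
By the spectral theorem, both $h\|\nn\bar w\|_2^2$ and $\|w-\bar w\|_2^2$ are at most $(w-P_h^0w,w)=\frac12\E|w(X_h)-w(X_0)|^2$. Therefore
\begin{equation}\label{bar}
\|\nn\bar w\|_2^2+h^{-1}\|w-\bar w\|_2^2\le C\,\mathcal E_h(w).
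\end{equation}
Finally, let $\eta\in\mathcal T$ be bounded. By \eqref{tan}, $|(I-\Pi_0)\eta(X_h)|\le1_{\mathcal H}\osc\eta$. Also $\|I-\e^{-A_h}\|\le a_h\wedge1$. Thus Lemma \ref{L3} yields
\begin{equation}\label{small}
\E|(I-\Pi_0)\eta(X_h)|^2+\E|(I-Q^*)\eta(X_h)|^2=o(h).
\end{equation}

\begin{lem}\label{L4}
Let $(\eta,\lambda)=(\eta_i,\lambda_i)$. There are uniformly bounded fields $w_h$ such that $S_h(\eta+w_h)=\lambda\eta-w_h$ and $\|w_h\|_2^2+\mathcal E_h(w_h)\to0$ as $h\to0$.
\end{lem}

\begin{proof}
{\bf (a)} \emph{Compactness.} Since $\|Q\|\le1$, the operator $(1+S_h)^{-1}$ is a contraction on $L^2$ and on $L^\infty$. Put $w_h=(1+\lambda)(1+S_h)^{-1}\eta-\eta$. These fields are uniformly bounded and solve the required equation, so $\mathcal E_h(\eta+w_h)\le C$. We have
$$|\eta(X_h)|^2-|Q^*\eta(X_h)|^2\le|(I-\Pi_0)\eta(X_h)|^2+Ca_h .$$
Hence the second line of \eqref{two}, with \eqref{LZ} and \eqref{small}, gives $\mathcal E_h(\eta)\le C$. It follows that $\mathcal E_h(w_h)\le C$.

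By \eqref{bar}, the fields $\bar w_h$ are bounded in $H^1$. Every sequence $h\to0$ thus has a subsequence along which $\bar w_h$ converges to some $\omega$, weakly in $H^1$ and strongly in $L^2(D)$ and $L^2(\sigma)$. We may also assume weak convergence in $L^2(\kappa)$. That limit is again $\omega$, by Mazur's lemma and because $\kappa$ charges no polar set. By \eqref{bar}, $w_h\to\omega$ in $L^2(D)$. We argue along this subsequence.

{\bf (b)} \emph{The limit is tangent.} Let
$$\Psi=|(I-\Pi_0)w_h(X_0)|+\sup_{s\le h}|\bar w_h(X_s)-w_h(X_0)| .$$
This variable is uniformly bounded, and $\E\Psi^2\le Ch$ by \eqref{LZ}, \eqref{coer} and \eqref{bar}. By \eqref{Rev},
\begin{align*}
h\int|\<N,\bar w_h\>|\,\d\sigma&=\E\int_0^h|\<N,\bar w_h\>|(X_s)\,\d l_s\\
&\le C\,\E\int_0^h|N(X_s)-N(X_\beta)|\,\d l_s+\E[\Psi l_h].
\end{align*}
Moreover, $\E[\Psi l_h]\le(\E\Psi^2)^{1/2}(\E(l_h\wedge1)^2)^{1/2}+C\,\E[l_h(l_h\wedge1)]$. By Lemma \ref{L3}, all these terms are $o(h)$. Hence $\omega\in\mathcal T$.

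{\bf (c)} \emph{Short-time expansion.} By the definition of $S_h$,
\begin{align*}
h(S_h\eta,w_h)={}&(\eta-P_h^0\eta,w_h)+\E\big\<(I-\Pi_0)\eta(X_h),(I-\Pi_0)\e^{-A_h}w_h(X_0)\big\>\\
&+\E\big\<(I-\e^{-A_h})\eta(X_h),w_h(X_0)\big\>.
\end{align*}
The first term equals $h(\nn\eta,\nn\bar w_h)$. The second is $o(h)$, by \eqref{coer}, \eqref{small} and the Cauchy--Schwarz inequality. For the third, note that
$$\Big|(I-\e^{-A_h})\eta(X_h)-\int_0^h\d A_s\,\eta(X_s)\Big|\le Ca_h(a_h\wedge1)+\int_0^h|\eta(X_h)-\eta(X_s)|\,\d a_s .$$
By Lemma \ref{L3} and \eqref{Rev}, the third term is thus $h\,\II(\eta,\bar w_h)+o(h)$. So $(S_h\eta,w_h)\to\mathcal E(\eta,\omega)$. Since $\omega\in\mathcal T$, \eqref{eig} gives
$$\|w_h\|_2^2+\mathcal E_h(w_h)=\lambda(\eta,w_h)-(S_h\eta,w_h)\longrightarrow\lambda(\eta,\omega)-\mathcal E(\eta,\omega)=0 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
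Fix $T>0$. Constants may depend on $T$. By \eqref{Lip} and \eqref{prod}, both $J$ and $J^h$ are bounded by a constant up to time $T$. So in (2) it suffices to prove convergence in $\Q_x$-probability.

{\bf (a)} \emph{Proof of} (1). Let $0<s<t$ be rational. The solution map from time $s$ to time $t$ is Lipschitz and independent of $X_s$, and $X_s$ has a density. By the theorems of Rademacher and Fubini, this map is a.s.\ differentiable at $X_s$. Over a compact time interval which $X$ spends in $D$, nearby solutions are not reflected, so the solution map is $C^1$ near the path. Now let $t>0$ be any time with $X_t\in D$. Compose three such maps, cutting at a small rational time and at a rational time just before $t$. This proves (1), and shows that
\begin{equation}\label{ode}
\dot J_t=\nn Z(X_t)J_t\qquad\text{while }X_t\in D .
\end{equation}
We set $J_t=0$ on the null set of times when $X_t\in\pp D$.

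Suppose that $X_g\in\pp D$ and $X_s\in D$ for $s\in(g,t]$. We claim that
\begin{equation}\label{proj}
|J_t^*N(X_g)|\le C(t-g).
\end{equation}
Almost surely all boundary points of the path lie in $\Sigma$. So, near $X_g$, all inward normals have nonnegative product with $n=N(X_g)$. By convexity, $\<n,X_g^y-X_g\>\ge0$. Hence, for $t$ close to $g$ and $y$ close to $x$, equation \eqref{SDE} gives
$$\<n,X_t^y-X_t\>\ge-C(t-g)|y-x| .$$
Differentiating in two opposite directions proves \eqref{proj} for $t$ close to $g$. Equation \eqref{ode} extends it to the whole interval.

{\bf (b)} \emph{The equations for $J$.} Drop the index $i$ from $u_i$, $\lambda_i$, $\eta_i$. When $Z=0$, the process $\e^{\lambda t}u(X_t^y)$ is a martingale in the Brownian filtration. It\^o's formula identifies its integrand on the time intervals spent in $D$, hence for a.e.\ time. By Girsanov's theorem we obtain, for any $Z$ and $y\in D$,
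\begin{align*}
u(X_t^y)=u(y)&+\int_0^t\<\eta(X_s^y),\d M_s\>\\
&+\int_0^t\Big(\big\<\eta(X_s^y),Z(X_s^y)-Z(X_s)\big\>-\lambda u(X_s^y)\Big)\d s .
\end{align*}
Take difference quotients at $y=x$ in a fixed direction $v$. By \eqref{Lip} and (a), all terms except the stochastic integral converge boundedly. By the It\^o isometry, the integrands of the stochastic integrals then converge in $L^2(\d s\times\Q_x)$. Since $u$ is smooth in $D$, their limit is $\nn^2u(X_s)J_sv$. Thus
\begin{equation}\label{eqJ}
J_t^*\eta(X_t)=\eta(X_0)+\int_0^tJ_s^*\,\d\Xi_s\qquad\text{a.s.\ for each }t,
\end{equation}
where
$$\d\Xi_s=\nn^2u(X_s)\,\d M_s+\big((\nn Z)^*-\lambda\big)\eta(X_s)\,\d s .$$

{\bf (c)} \emph{The equations for $J^h$.} We show that
\begin{equation}\label{eqJh}
\max_{kh\le T}\Big|(J_k^h)^*\eta(X_{kh})-\eta(X_0)-\int_0^{kh}(J^h_{\lfloor s/h\rfloor})^*\,\d\Xi_s\Big|\longrightarrow0
\end{equation}
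in $\Q$-measure. Let $w_h$ be as in Lemma \ref{L4}, put $\eta^h=\eta+w_h$, and define
\begin{align*}
\zeta_k&=Q_k^*\eta^h(X_{(k+1)h})-\eta^h(X_{kh}),\\
\rho_k&=\zeta_k-\int_{kh}^{(k+1)h}\nn^2u(X_s)\,\d M_s+h(\lambda\eta-w_h)(X_{kh}).
\end{align*}
By the equation for $w_h$, the $\rho_k$ form a stationary sequence of martingale differences. Write
$$\zeta_0=\big[Q^*w_h(X_h)-w_h(X_0)\big]+(Q^*-I)\eta(X_h)+\big[\eta(X_h)-\eta(X_0)\big].$$
The first term has second moment $o(h)$, by \eqref{two} and Lemma \ref{L4}. Applying \eqref{small} and \eqref{Fu} to the other two, we get $\E|\rho_0|^2=o(h)$.

With $V_k=(I+h\nn Z(X_{kh}))J_k^h$, we have
$$(J_{k+1}^h)^*\eta^h(X_{(k+1)h})-(J_k^h)^*\eta^h(X_{kh})=V_k^*\zeta_k+h(J_k^h)^*\big((\nn Z)^*\eta^h\big)(X_{kh}).$$
Sum over $k$. By Doob's inequality, the partial sums of $V_k^*\rho_k$ tend to $0$ uniformly, in $L^2(\Q)$. Also $V_k=J_k^h+O(h)$, and the path $\eta(X_s)$ is continuous. The terms containing $w_h$ vanish in the limit, because \eqref{LZ} and \eqref{bar} give
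\begin{align*}
\E\max_{kh\le T}|w_h(X_{kh})|^2&\le2\Big(\frac Th+1\Big)\|w_h-\bar w_h\|_2^2+2\,\E\sup_{t\le T}|\bar w_h(X_t)|^2\\
&\le C\big(\|w_h\|_2^2+\mathcal E_h(w_h)\big)\longrightarrow0 .
\end{align*}
This proves \eqref{eqJh}.

{\bf (d)} \emph{Proof of} (2) \emph{under $\Q$.} Let $\Sigma_n$ be the set of $z\in\Sigma$ such that
$$\sum_{i\le n}\<\eta_i(z),v\>^2\ge\frac{|v|^2}n\qquad\text{for all }v\perp N(z),$$
and let $\tau=T\wedge\inf\{t:X_t\in\pp D\setminus\Sigma_n\}$. Almost surely, the set
$$\{(t,v):t\le T,\ X_t\in\pp D,\ |v|=1,\ v\perp N(X_t)\}$$
is compact, and each $\eta_i(X_t)$ is continuous. By Lemma \ref{L2}, this set is covered by the increasing open sets $\{\sum_{i\le n}\<\eta_i(X_t),v\>^2>1/n\}$. Hence $\Q(\tau<T)\to0$ as $n\to\infty$.

Fix $n$, and allow constants to depend on it. Let $\Xi^i$ correspond to $u_i$, and put
$$\Theta_k=J_k^h-J_{kh},\qquad\Upsilon_t=\sum_{i\le n}\sup_{r\le t}\Big|\int_0^r\big(J^h_{\lfloor s/h\rfloor}-J_s\big)^*\,\d\Xi^i_s\Big| .$$
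We claim that
\begin{equation}\label{path}
\|\Theta_k\|\le C\,\Upsilon_{kh}+\vv_h\qquad\text{whenever }kh\le\tau .
\end{equation}
Here $\vv_h$ denotes random variables, not depending on $k$, which tend to $0$ in measure. Since $\Theta_k$ is bounded, we may take them uniformly bounded.

Between visits to the boundary, $J^h$ is the Euler scheme for \eqref{ode}. So \eqref{path} is clear if $X$ has not visited $\pp D$ before time $kh$. Otherwise let $g<kh$ be the last visit, and choose $j\le k$ with $(j-1)h<g<jh$. Then $\|\Theta_k\|\le C\|\Theta_j\|+\vv_h$. We have $(J_j^h)^*N(X_g)=0$ by \eqref{prod}, so $|\Theta_j^*N(X_g)|\le Ch$ by \eqref{proj}. Since $X_g\in\Sigma_n$,
$$\|\Theta_j\|\le C\sum_{i\le n}|\Theta_j^*\eta_i(X_g)|+Ch\le C\sum_{i\le n}|\Theta_j^*\eta_i(X_{jh})|+\vv_h .$$
Subtracting \eqref{eqJ} from \eqref{eqJh} now gives \eqref{path}.

Define
$$\Gamma_t=t+\sum_{i\le n}\int_0^t|\nn^2u_i(X_s)|^2\,\d s,\qquad\tau_r=\tau\wedge\inf\{t:\Gamma_t\ge r\}.$$
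The process $\Gamma$ is finite because $u_i\in H^2(D)$. By \eqref{ode}, $J_{h\lfloor s/h\rfloor}\to J_s$ for a.e.\ $s$. So Doob's inequality, \eqref{path} and a change of time give, uniformly for bounded $r$,
\begin{align*}
\E\,\Upsilon_{\tau_r}^2&\le C\,\E\int_0^{\tau_r}\|J^h_{\lfloor s/h\rfloor}-J_s\|^2\,\d\Gamma_s\\
&\le C\,\E\int_0^{\tau_r}\Upsilon_s^2\,\d\Gamma_s+o(1)\le C\int_0^r\E\,\Upsilon_{\tau_s}^2\,\d s+o(1).
\end{align*}
The first line is at most $Cr$, so Gronwall's lemma applies and $\E\,\Upsilon_{\tau_r}^2\to0$. We can make $\Q(\tau_r<T)$ arbitrarily small by taking first $n$ and then $r$ large. By \eqref{path}, it follows that
$$\phi_h(x):=\EE_{\Q_x}\max_{kh\le T}\|\Theta_k\|\longrightarrow0\qquad\text{in }L^1(D).$$

{\bf (e)} \emph{Proof of} (2) \emph{for every $x\in D$.} Let $h<\delta$, and choose a grid time $s=jh\in[\delta,2\delta]$. Consider the event that $X$ stays in $D$ up to time $s$. On it, $\max_{k\le j}\|\Theta_k\|$ is an Euler error, and
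$$J_{s+kh}=(J_{kh}\circ\vartheta_s)J_s,\qquad J^h_{j+k}=(J_k^h\circ\vartheta_s)J_j^h .$$
On the same event the density of $X_s$ is at most $(4\pi\delta)^{-d/2}$. By the Markov property,
$$\phi_h(x)\le C\,\Q_x(X\text{ visits }\pp D\text{ by time }2\delta)+C\delta^{-d/2}\|\phi_h\|_1+o(1).$$
Letting $h\to0$ and then $\delta\to0$ proves (2).

{\bf (f)} \emph{Proof of} (3). This is the usual Bismut--Elworthy--Li argument \cite{EL}. The first equality follows from (1), \eqref{Lip} and dominated convergence. The function $P_{t-s}f$ is Lipschitz and differentiable in $D$. So the same reasoning gives
$$\nn P_tf(x)=\EE\big[J_s^*\nn P_{t-s}f(X_s)\big],\qquad s\in[0,t].$$
By interior parabolic regularity, the integrand of the martingale $P_{t-s}f(X_s)$ is identified as in (b):
$$f(X_t)=P_tf(x)+\sqrt2\int_0^t\<\nn P_{t-s}f(X_s),\d W_s\> .$$
Multiplying by $\int_0^tJ_s^*\,\d W_s$ and taking expectations gives the second equality.
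\end{proof}

\section{Extension of Theorem \ref{T1}}

We now let $D$ be any open convex set containing $0$, and allow the solution of \eqref{SDE} to explode. Denote its lifetime by $\zeta$. The measures $K$ and $\II$ are defined as before, with \eqref{K} used on the open cone $\{\varrho>0\}$. They are now only locally finite.

Let $D_n=D\cap B(0,n)$. Its gauge is $\max\{\varrho,|\cdot|/n\}$. This agrees with $\varrho$ on the open cone $\{\varrho>|\cdot|/n\}$, which meets $\pp D$ in $\pp D\cap B(0,n)$. The Dini condition is local, so $D$ and $D_n$ have the same second fundamental form in $B(0,n)$.

For $n>|x|$, let $\zeta_n$ be the exit time of $X$ from $B(0,n)$. Up to this time, the diffusions in the domains $D_m$, $m\ge n$, coincide with $X$. Their functionals $A$ also coincide up to $\zeta_n$, since they are additive functionals of the same killed process with the same Revuz measure. This defines $A$ on $[0,\zeta)$, and \eqref{prod} then defines $J_k^h$ for $kh<\zeta$.

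\begin{thm}\label{T3}
Let $D\subset\R^d$ be any convex domain, let $Z\in C^1(\R^d;\R^d)$, and let $x\in D$.
\begin{enumerate}
\item[$(1)$] Almost surely, for every $t<\zeta$ with $X_t\in D$, the map $y\mapsto X_t^y$ is defined near $x$ and has a Fr\'echet derivative $J_t$ at $x$.
\item[$(2)$] For every $T>0$, as $h\downarrow0$,
$$1_{\{T<\zeta\}}\max_{kh\le T}\|J_k^h-J_{kh}\|\longrightarrow0\qquad\text{in probability}.$$
\end{enumerate}
\end{thm}

\begin{proof}
On $\{T<\zeta_n\}$, the path $X_{[0,T]}$ is a compact subset of $B(0,n)$. By \eqref{Lip} for $D_n$, the solutions in $D_n$ starting near $x$ also stay in $B(0,n)$ up to time $T$. They are therefore solutions in $D$. So on this event, $J$ and $J^h$ coincide up to time $T$ with the corresponding objects for $D_n$. Apply Theorem \ref{T1} to $D_n$ and let $n\to\infty$, noting that $\zeta_n\uparrow\zeta$.
\end{proof}

\end{document}
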